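# On the uniqueness threshold for the forced inhomogeneous incompressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that uniqueness for the inhomogeneous incompressible Navier–Stokes equations with constant viscosity fails far above the regularity predicted by scaling. In a smooth bounded domain of dimension $d=2,3$, for every smooth, positive, non-constant initial density, we construct a force lying in $C_tL^q_x$ for all $q<d$ which produces two different solutions from rest. Both have continuous density and bounded velocity, and both satisfy the energy equality. Thus the Lions–Prodi theorem in two dimensions and the Prodi–Serrin theorem in three dimensions do not extend to variable density, and three-dimensional strong solutions need not be unique. The result is sharp. Uniqueness in the Ladyzhenskaya–Solonnikov class $W^{2,1}_q$ holds if and only if $q\ge d$. For additive forces and accelerations in $L^2_tH^1_x$, a modulus of continuity of the velocity guarantees uniqueness if and only if it satisfies Osgood's condition.

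## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain. This paper concerns uniqueness for the system
$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0, & (t,x)\in(0,T)\times\Omega,\\
\rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\Pi=\rho^{\iota}f,\\
\operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}\tag{1.1}
$$
for the density $\rho$, the velocity $u$ and the pressure $\Pi$ of a viscous fluid. The exponent $\iota\in\{0,1\}$ covers both usual conventions: $f$ is a force per unit mass if $\iota=1$, and an additive force if $\iota=0$. Regular solutions obey
$$
\frac12\int_\Omega\rho|u|^2(t)+\int_0^t\!\!\int_\Omega|\nabla u|^2=\frac12\int_\Omega\rho_0|u_0|^2+\int_0^t\!\!\int_\Omega\rho^\iota f\cdot u.\tag{1.2}
$$

The existence theory goes back to Kazhikhov [Ka], Simon [Si] and P.-L. Lions [Lio]. For $f\in L^2_tL^2_x$ it gives global weak solutions. If $u_0\in H^1_0$ and there is no vacuum, it also gives strong solutions, with $\partial_tu,\nabla^2u\in L^2_tL^2_x$, locally in time when $d=3$. Lions left uniqueness open even for $d=2$. Ladyzhenskaya and Solonnikov [LS] proved unique solvability for positive $\rho_0\in C^1$ in the class
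$$W^{2,1}_q=\{u:\ u,\ \partial_tu,\ \nabla^2u\in L^q((0,T)\times\Omega)\},$$
for $f\in L^q_{t,x}$, under the restriction $q>d$.

The equations are invariant under $(\rho,u,f)\mapsto(\rho,\kappa u,\kappa^3f)(\kappa^2t,\kappa x)$, and much of the later work has aimed at uniqueness in spaces with the same invariance; see [D1, DM, PZZ]. Abidi, Gui and Zhang [AGZ], whose paper is our starting point, obtained large-data well-posedness on $\mathbb R^2$ in critical Besov spaces. For $f=0$, $d=2$ and no vacuum, Lions' question has since been answered positively by Hao, Shao, Wei and Zhang [HSWZ]. See also [Sk], and [Wa] for bounded domains.

These proofs rest on the bound $\nabla u\in L^1_tL^\infty_x$ or on a close substitute, which parabolic smoothing supplies when $f=0$. For constant density no such bound is needed. Finite-energy solutions are then unique in two dimensions for every $f\in L^2_tH^{-1}_x$ [LP], and bounded ones are unique in three dimensions [Pr, Se]. One may therefore ask whether the Lipschitz bound is a defect of the method or a feature of the equations. The force measures the size of the gap: $L^r_tL^q_x$ is critical for $f$ when $\frac2r+\frac dq=3$, whereas [LS] requires $\frac dq<1$.

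We prove that it is a feature of the equations. By a *solution* we mean a distributional solution with $\rho\in L^\infty\cap C([0,T];L^1)$ and $u\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$. A *modulus* is a continuous concave increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We write $C^\omega$ for the space with seminorm $[u]_\omega=\sup|u(x)-u(y)|/\omega(|x-y|)$, and we set
$$
\dot u=\partial_tu+u\cdot\nabla u,\qquad 
\mathcal X_\omega=\{u\in H^1(0,T;H^1_0)\cap L^2(0,T;C^\omega):\ \dot u\in L^2(0,T;H^1)\}.
$$

**Theorem 1.1.** *Let $d\in\{2,3\}$ and $\iota\in\{0,1\}$. Let $\rho_0\in C^\infty(\overline\Omega)$ be positive and non-constant, let $u_0=0$, and let $\omega$ be a modulus with $\int_0^1\frac{dr}{\omega(r)}<\infty$. There exist $T>0$ and a force*
$$f\in C^\infty((0,T]\times\overline\Omega)\cap\bigcap_{1\le q<d}C([0,T];L^q),\qquad f(0)=0,$$
*for which (1.1) has two solutions that differ on every interval $(0,t)$. Both satisfy (1.2) and*
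$$\rho\in C([0,T]\times\overline\Omega),\qquad u\in L^\infty_{t,x}\cap\mathcal X_\omega\cap\bigcap_{1<q<d}W^{2,1}_q.\tag{1.3}$$
*One of them is smooth for $t>0$.*

Neither the range of $q$ nor, for $\iota=0$, the condition on $\omega$ can be improved.

**Theorem 1.2.** *Let $\rho_0$ be bounded above and below by positive constants.*

1. *If $\rho_0\in C^1(\overline\Omega)$ and $f\in L^2_{t,x}$, then (1.1) has at most one solution with $u\in W^{2,1}_d$.*
2. *If $\iota=0$, $f\in L^2_tH^{-1}_x$ and $\int_0^1\frac{dr}{\omega(r)}=\infty$, then (1.1) has at most one solution with $u\in\mathcal X_\omega$.*

**Corollary 1.1.** *Let $(\rho_0,u_0)$ be as in Theorem 1.1. In particular, $\rho_0$ may be arbitrarily close to $1$ in $C^\infty$.*

1. *If $d=2$ and $s>0$, there are arbitrarily small forces in $C_tH^{-s}_x$ for which finite-energy solutions satisfying (1.2) are not unique.*
2. *If $d=3$, there are arbitrarily small forces in $C_tL^2_x$ for which bounded strong solutions are not unique.*

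**Remark 1.1.** For constant density, the non-uniqueness results [ABC, HWY, MS] necessarily lie outside the Prodi–Serrin class. For variable density, Li [Li] constructs non-unique unforced solutions by convex integration, with density in $L^p$ for $p$ near $1$ and with no energy inequality imposed. Osgood's condition is known to be sharp for the linear transport equation [CK, LLT], but that is not the source of non-uniqueness here. Our velocities are Sobolev, so each of them determines its density uniquely [DL]. The failure comes from the coupling. Some force is necessary, since for $f=0$ the fluid stays at rest.

**Remark 1.2.** Theorem 1.2(1) needs some regularity of $\rho_0$, as an elementary example on the torus shows. Take $\iota=1$, $0<\alpha<\frac12$ and $\phi(s)=\sum_{j\ge0}2^{-\alpha j}\cos(2^js)$. Put $\rho_0=M+\phi(x_1)>0$ and $f=(M^{-1}\langle\phi^2\rangle-\phi(x_1))e_1$, where $\langle\cdot\rangle$ is the mean. Then $\rho=M+\phi(x_1-X(t))$, $u=\dot X(t)e_1$ is a solution with periodic pressure exactly when
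$$M\ddot X=\tfrac12\sum_j2^{-2\alpha j}\bigl(1-\cos(2^jX)\bigr).$$
The right side is comparable to $|X|^{2\alpha}$ near $0$, so this equation has several solutions with $X(0)=\dot X(0)=0$. Hence, on the torus, uniqueness fails in Lions' class of data and forces for $d=2$ as well.

**Remark 1.3.** The proof of Theorem 1.1 uses balls $B_k$ shrinking to a point and time intervals $I_k$ accumulating at $t=0$. During $I_k$ the force mixes the density in $B_k$ and then unmixes it, as in G. I. Taylor's reversibility experiment. The first solution returns exactly to $\rho_0$.

Suppose that in a second solution the unmixing of the preceding ball $B_{k+1}$ has failed. A very weak force applied in $B_{k+1}$ then acts on the wrong density and creates a Stokes dipole. This displaces the fluid in $B_k$ by $\lambda^{10}$, where $\lambda$ is the scale of $B_k$. If this happens when $B_k$ is fully mixed, the unmixing amplifies the displacement to almost $\lambda$. Consequently the unmixing of $B_k$ cannot succeed both with and without the weak force, and we choose the alternative in which it fails. The amplification takes a time of order $\log(1/\lambda)\,\lambda/\omega(\lambda)$, and these times are summable when Osgood's condition fails.

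The mixer consists of alternating sawtooth shears, whose invariant cones are a familiar tool; see [ELM]. The proof of Theorem 1.2 adapts known arguments of Desjardins [De] and of Crippa and De Lellis [CD].

Section 2 collects the tools and constructs the force and the first solution. Section 3 contains the estimates for the second solution. Theorem 1.1 is proved in Section 4, and Theorem 1.2 and Corollary 1.1 in Section 5.

**Notations.** We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $cB$ for the ball concentric with $B$ with $c$ times its radius. The flow of $u$ from time $s$ to time $t$ is $X_{s\to t}$.

The construction has a small parameter $\varepsilon$ and scales $\lambda=\lambda_k\le\lambda_0$. In Sections 2–4, $C$ denotes an absolute constant. We write $A\lesssim B$ if $A\le C'B$ with $C'$ depending only on $\Omega,\rho_0,\varepsilon$ and on the exponents involved. We write
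$$A\lessapprox B\qquad\text{if}\qquad A\lesssim\lambda^{-C\varepsilon}B.$$
Only finitely many constants $C$ occur in such exponents. We first fix $\varepsilon\le\frac1{100}$ so that $C\varepsilon<\frac1{100}$ for all of them, and then take $\lambda_0$ sufficiently small. The symbol $o(1)$ refers to $\lambda_0\to0$, uniformly in $k$.

## 2. Preliminaries

### 2.1. Basic facts on the Stokes system and on flows

The solution of $-\Delta Y+\nabla\pi=F$, $\operatorname{div}Y=0$, $Y|_{\partial\Omega}=0$ satisfies (see [Ga, Chapter IV])
$$\|Y\|_{H^1}\lesssim\|F\|_{H^{-1}},\qquad\|Y\|_{W^{2,r}}\lesssim\|F\|_r\quad(1<r<\infty).\tag{2.1}$$
In particular $\|Y\|_\infty\lesssim\|F\|_{d/2+\varepsilon}$ and $\|\nabla Y\|_\infty\lesssim\|F\|_{d+\varepsilon}$.

We use the classical local theory [LS, D2] in the following form. Let the initial density be smooth and positive, let the initial velocity vanish, and let $f$ be smooth and vanish near the initial time. Then (1.1) has a unique smooth solution, which continues as long as $\|u\|_{H^2}$ and $\int\|\nabla u\|_\infty dt$ stay bounded. The proof, by iteration between the transport equation and a linear Stokes system, is the same for both values of $\iota$.

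For smooth $b$ and a smooth initial density, the Stokes–transport system
$$\partial_t\bar\rho+\bar u\cdot\nabla\bar\rho=0,\quad-\Delta\bar u+\nabla\bar\Pi=\bar\rho\,b,\quad\operatorname{div}\bar u=0,\quad\bar u|_{\partial\Omega}=0\tag{2.2}$$
has a unique smooth solution, globally in both time directions (compare [Le]). Indeed, (2.1) bounds $\|\nabla\bar u\|_\infty$ in terms of the conserved norm $\|\bar\rho\|_\infty$. The Picard iterates therefore have uniformly Lipschitz densities and contract in $C_tL^2_x$. Higher derivatives are bounded inductively.

**Lemma 2.1.** *Let $X,X'$ be measure-preserving maps of $\Omega$, and let $\rho\circ X=\rho'\circ X'=\rho_*\in L^\infty$. Let $3\le p<\infty$, $c\in\mathbb R$ and $\Psi\in W_0^{1,p'}$, and let $\mathcal S$ be the set where $X$ or $X'$ belongs to $\operatorname{supp}\Psi$. Then*
$$\Bigl|\int(\rho'-\rho)\Psi\Bigr|\lesssim\|(\rho_*-c)(X'-X)\|_{L^p(\mathcal S)}\|\nabla\Psi\|_{p'}.\tag{2.3}$$
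*Moreover, for $G\in H^1$,*
$$\|(\rho'-\rho)G\|_{H^{-1}}\lesssim\|\rho_*\|_\infty\|X'-X\|_p\|G\|_{H^1}.\tag{2.4}$$

*Proof.* The integral equals $\int_{\mathcal S}(\rho_*-c)(\Psi\circ X'-\Psi\circ X)$. Extend $\Psi$ by zero and use the inequality
$$|\Psi(x)-\Psi(y)|\le C|x-y|\bigl(\mathcal M|\nabla\Psi|(x)+\mathcal M|\nabla\Psi|(y)\bigr),$$
where $\mathcal M$ is the maximal operator. Hölder's inequality and the boundedness of $\mathcal M$ on $L^{p'}$ give (2.3). For (2.4), take $\Psi=G\cdot\varphi$ with $\varphi\in H^1_0$ and note that $\|\nabla\Psi\|_{3/2}\lesssim\|G\|_{H^1}\|\varphi\|_{H^1}$. ∎

### 2.2. The scales and some useful estimates

Choose coordinates so that $0\in\Omega$ and $\nabla\rho_0(0)$ is a non-zero multiple of $e_1+e_2$. Put $N=e^{9/\varepsilon}$. For $k\ge1$ define the following quantities, whose index $k$ will usually be omitted:
$$
\lambda_k=\lambda_0^{(1+\varepsilon)^k},\quad n=\log\frac1\lambda,\quad\ell=n^3\lambda,\quad\tau=\frac\lambda{\omega(\lambda)}+\frac1{n^2},\quad h=\lambda^{10},
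$$
$$
o_k=\lambda_k^{9/10}e_2,\qquad B_k=B(o_k,\ell_k),\qquad c_k=\rho_0(o_k).
$$
The balls $4B_k$ are disjoint and contained in $\Omega$. Since $\lambda_{k+1}=\lambda_k^{1+\varepsilon}$, the scales $\lambda_k$ and $\lambda_{k+1}$ are interchangeable under $\lessapprox$.

Let $m$ be the largest integer with $(2N)^mh\le\lambda n^{-3}$. Then $m\le\varepsilon n$, so that
$$C^m\lessapprox1,\qquad\lambda\lessapprox(N/2)^mh,\qquad(2N)^mh\le\lambda n^{-3}.\tag{2.5}$$
Since $r/\omega(r)$ is nondecreasing,
$$\frac{n_k\lambda_k}{\omega(\lambda_k)}\le\frac{1+\varepsilon}\varepsilon\int_{\lambda_k}^{\lambda_{k-1}}\frac{dr}{\omega(r)}.$$
The hypothesis on $\omega$ therefore gives $\sum_kn_k\tau_k=o(1)$. We set
$$t_k=\sum_{j\ge k}(2m_j+2)\tau_j,\qquad I_k=[t_{k+1},t_k],\qquad T=t_1\le1.$$
Finally, let $p=6$ if $d=3$, and $p=2/\varepsilon$ if $d=2$. Then $H^1\subset L^p$ and $\lambda^{-d/p}\lessapprox\lambda^{1-d/2}$.

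**Lemma 2.2.** *Let $Q\subset\Omega$ be a ball of radius $\lessapprox\lambda$, let $G$ be supported in $Q$, and let $M=\|G\|_\infty+\lambda\|\nabla G\|_\infty$. Then*
$$\|\varphi\|_{L^2(Q)}\lessapprox\lambda\|\varphi\|_{H^1},\qquad\|\nabla(G\varphi)\|_{p'}\lessapprox\lambda M\|\varphi\|_{H^1},$$
$$\|G\|_{H^{-1}}\lessapprox\lambda^{1+d/2}\|G\|_\infty,\qquad\|G\operatorname{div}E\|_{H^{-1}}\lessapprox\lambda^{d/2}M\|E\|_{L^\infty(Q)}.$$

*Proof.* We have $|Q|^{1/2-1/p}\lessapprox\lambda$. This gives the first inequality, and hence $\|\nabla(G\varphi)\|_2\lessapprox M\|\varphi\|_{H^1}$. The others follow by Hölder's inequality on $Q$ and duality. ∎

We now define the mixer. Fix $\chi\in C_c^\infty(B(0,1);[0,1])$ with $\chi=1$ on $B(0,\frac23)$. Let $S$ be a mollification at scale $n^{-2}$ of $\operatorname{dist}(\cdot,\mathbb Z)-\frac14$, and let $\Sigma$ be its periodic primitive of mean zero. Thus $|S'|\le1$, and $S'=\pm1$ at distance at least $n^{-2}$ from $\frac12\mathbb Z$. With $\nabla^\perp=e_1\partial_2-e_2\partial_1$ and $\chi_k=\chi((\cdot-o_k)/\ell)$, put
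$$W_j=N\lambda^2\nabla^\perp\bigl(\chi_k\Sigma(x_2/\lambda)\bigr)\ \ (j\text{ odd}),\qquad W_j=-N\lambda^2\nabla^\perp\bigl(\chi_k\Sigma(x_1/\lambda)\bigr)\ \ (j\text{ even}).$$
On $\frac23B_k$ these fields are the shears $N\lambda S(x_2/\lambda)e_1$ and $N\lambda S(x_1/\lambda)e_2$.

Let $s_j=t_{k+1}+(m+1+j)\tau$. The interval $I_k$ is the union of the *steps* $[s_{j-1},s_j]$, $-m\le j\le m+1$. Fix $0\le\eta\in C_c^\infty(0,1)$, symmetric about $\frac12$ and of integral $1$. Put $\eta_j(t)=\tau^{-1}\eta((t-s_{j-1})/\tau)$ and
$$v(t,x)=\sum_{j=1}^m\bigl(\eta_j(t)-\eta_{-j}(t)\bigr)W_j(x),\qquad t\in I_k.$$
On $I_k$, this field is divergence free and supported in $B_k$. It vanishes during steps $0$ and $m+1$, and on $[t_{k+1},s_m]$ it is odd in time about the midpoint $t^*$ of step $0$. Moreover
$$|v|+\lambda|\nabla v|\le CN\lambda/\tau,\qquad|\partial_t^i\nabla^jv|\lesssim n^C\lambda^{1-j}\quad(i,j\le3).\tag{2.6}$$
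Since $\min(r,\lambda)\le\omega(r)\lambda/\omega(\lambda)\le\tau\omega(r)$, the first bound yields
$$[v(t)]_\omega\le CN.\tag{2.7}$$

**Lemma 2.3.** *Suppose that $\int_{I_k}\|\nabla(u-v)\|_\infty dt\le1/N$. If $s\le t$ belong to the same step, then $\|\nabla X_{s\to t}\|_\infty\le\Lambda$, where $\Lambda=CN$.*

*Proof.* For $j$ odd, the Jacobian of $W_j$ is $N\chi_kS'(x_2/\lambda)\,e_1\otimes e_2+O(Nn^{-3})$. For a tangent vector $\xi$ carried by the flow, put $|\xi|_*=|\xi|+N|\xi_2|$. During step $\pm j$,
$$\frac d{dt}|\xi|_*\le\Bigl(\eta_{\pm j}(1+CN^2n^{-3})+2N\|\nabla(u-v)\|_\infty\Bigr)|\xi|_*.$$
So $|\xi|_*$ grows by at most an absolute factor. Even steps are symmetric, and the steps where $v=0$ are trivial. ∎

### 2.3. The reference solution

On $I_k$ the force depends on a parameter $a=a_k\in\mathbb R^d$ with $|a|\le\lambda^5$, which will be chosen in Section 4. Write
$$B=B_{k+1},\qquad o=o_{k+1},\qquad\tilde\chi=\chi\bigl((\cdot-o)/(3\ell_{k+1})\bigr).$$
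Choose $A\in C_c^\infty(s_{-1},s_{m+1})$, nondecreasing during step $0$ and equal to $1$ near $[s_0,s_m]$, with $\int A\,dt=0$ and $|A|+|\dot A|+|\ddot A|\lessapprox1$.

**Case $\iota=0$.** Let
$$V_i=\frac1{d-1}\sum_j\partial_j\Bigl(\tilde\chi\,\bigl(a_i(x-o)_j-a_j(x-o)_i\bigr)\Bigr).$$
This field is divergence free, supported in $3B$, and equal to $a$ on $2B$. Put $\bar u=v-AV$, let $\bar\rho$ be transported by $\bar u$ from $\bar\rho(t_{k+1})=\rho_0$, and define
$$f=\bar\rho\,\dot{\bar u}-\Delta\bar u,\qquad g_0=-\dot v.$$

**Case $\iota=1$.** Let $(\bar\rho,\bar u)$ solve (2.2) with $b=-\Delta v/c_k$ and $\bar\rho(t_{k+1})=\rho_0$. Define
$$V=c_{k+1}\,\bar\rho^{-1}\nabla\bigl(\tilde\chi\,a\cdot(x-o)\bigr),\qquad f=\dot{\bar u}+b+\dot AV,\qquad g_0=b.$$
Note that $\bar\rho V$ is a gradient. Also $\bar u=0$ during steps $0$ and $m+1$, so that $\partial_tV=0$ whenever $\dot A\neq0$.

In both cases $(\bar\rho,\bar u)$ solves the equations in (1.1) on $I_k$ with the force $f$, and
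$$g:=\iota f-\dot{\bar u}=g_0+g_1,\qquad g_1=\dot AV-(1-\iota)A^2\,V\cdot\nabla V.\tag{2.8}$$
The field $g_0$ is supported in $B_k$, and $g_1$ in $3B$. Neither $g_0$ nor $\bar\rho|_{B_k}$ depends on $a$. We put
$$\beta=\lambda^{2-2\iota},\qquad\delta=\beta\lambda^{1+d/2}.$$

**Proposition 2.1.** *Near both ends of $I_k$ we have $(\bar\rho,\bar u,f)=(\rho_0,0,0)$. On $I_k$, with $\bar w=\bar u-v$,*
$$\|\bar w\|_\infty\lessapprox\lambda^2,\quad\|\nabla\bar w\|_\infty+\|\bar w\|_{W^{2,d}}\lessapprox\lambda,\quad\|(\bar u,\partial_t\bar u,\dot{\bar u})\|_{H^1}+\lambda\|\bar u\|_{H^2}\lessapprox\lambda^{d/2},\tag{2.9}$$
$$\|\bar\rho-\rho_0\|_\infty\lessapprox\lambda,\qquad\|\bar\rho-\rho_0\|_{L^\infty(3B)}\lessapprox\lambda^2,\qquad\|V-a\|_{L^\infty(2B)}\lessapprox\lambda|a|,\tag{2.10}$$
$$|(g_0,\partial_tg_0,\lambda\nabla g_0)|\lessapprox\beta/\lambda,\qquad|(V,\lambda\nabla V,g_1,\partial_tg_1,\lambda\nabla g_1)|\lessapprox|a|,\tag{2.11}$$
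$$\|f\|_q\lesssim n^C\lambda^{d/q-1}+\lambda^{1/2}\qquad(1\le q<d).\tag{2.12}$$

*Proof.* Let $\iota=0$. The flow of $\bar u$ over $I_k$ is the identity, because $v$ is odd about $t^*$, $\int A=0$, and $v$ and $V$ have disjoint supports. The estimates follow directly from (2.6) and $|\nabla^jV|\lessapprox|a|\lambda^{-j}$.

Let $\iota=1$. Since $b$ is odd about $t^*$, the pair $(\bar\rho,-\bar u)(2t^*-t)$ also solves (2.2). Uniqueness gives $\bar\rho(s_m)=\bar\rho(t_{k+1})=\rho_0$, which proves the first assertion. Next,
$$-\Delta\bar w+\nabla\bar\Pi=(\bar\rho-c_k)b.$$
As long as $\|\bar w\|_\infty\le\lambda$, all particles have moved by $\lessapprox\lambda$. So $|\bar\rho-c_k|\lessapprox\lambda$ on $B_k$, and (2.1) gives $\|\bar w\|_{W^{2,r}}\lessapprox\lambda^{d/r}$. In particular $\|\bar w\|_\infty\lessapprox\lambda^2$, so these bounds persist on $I_k$. Lemma 2.2 and the identity
$$\partial_t\bigl((\bar\rho-c_k)b\bigr)=(\bar\rho-c_k)\partial_tb-b\operatorname{div}\bigl((\bar\rho-c_k)\bar u\bigr)$$
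give $\|\partial_t\bar w\|_{H^1}\lessapprox\lambda^{1+d/2}$. Together with (2.6), this proves (2.9).

During $I_k$, trajectories that meet $3B$ stay in $4B$, where $\bar u=\bar w$. Hence $|\bar\rho-\rho_0|\lessapprox\lambda^2$ and $|\nabla\bar\rho|\lesssim1$ on $3B$. The remaining bounds follow from the definitions. ∎

For every sequence $(a_k)$ with $|a_k|\le\lambda_k^5$, these pieces join to a force $f$ and a solution $(\bar\rho,\bar u)$. Both are smooth on $(0,T]\times\overline\Omega$, and $\bar\rho(t_k)=\rho_0$ for all $k$.

## 3. A priori estimates

Fix $K\ge2$ and any such sequence $(a_k)$. Let $\Theta_K$ be a smooth volume-preserving diffeomorphism which is the identity outside $B_K$ and which, on $\frac12B_K$, is the rotation by $\pi$ about $o_K$ in the $(x_1,x_2)$ variables. A rotation through an angle depending on $|x-o_K|$ will do. Let $(\rho,u)$ be the smooth solution with force $f$ and
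$$(\rho,u)(t_K)=(\rho_0\circ\Theta_K,0).\tag{3.1}$$
By (2.8), the difference $w=u-\bar u$ satisfies
$$\rho\Gamma-\Delta w+\nabla\pi=H,\tag{3.2}$$
where
$$\Gamma=\partial_tw+J,\qquad J=u\cdot\nabla w+w\cdot\nabla\bar u,\qquad H=(\rho-\bar\rho)g.$$

**Proposition 3.1.** *The solution exists on $[t_K,T]$. On each $I_k$ with $k<K$, uniformly in $K$ and $(a_j)$,*
$$\|\rho-\rho_0\|_\infty\lessapprox\lambda,\qquad\|w\|_\infty\lessapprox\beta\lambda^2,\qquad\|(\nabla w,\partial_tw,\Gamma)\|_2\lessapprox\delta,$$
$$\|(\partial_tw,\Gamma)\|_{L^2(I_k;H^1)}\lessapprox\delta,\qquad\|\nabla w\|_{L^2(I_k;L^\infty)}+\|w\|_{W^{2,1}_d(I_k\times\Omega)}\lessapprox\beta\lambda.$$

*Proof.* We argue by continuity. Suppose that $\|w\|_\infty+\|\nabla w\|_2\le\lambda_j$ on each $I_j$, up to some time in $I_k$. By (2.6) and (2.9), up to that time
$$\|u\|_\infty+\|\nabla u\|_2\lessapprox\lambda,\qquad\text{and hence}\qquad\|\rho-\rho_0\|_\infty\lessapprox\lambda.$$

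**Step 1. The source.** On $B_k$ take $c=c_k$, and on $3B$ take $c=c_{k+1}$. On either ball
$$\partial_tH=(\rho-\bar\rho)\partial_tg-g\operatorname{div}E,\qquad E=(\rho-c)u-(\bar\rho-c)\bar u,\qquad|E|\lessapprox\lambda^2.$$
Lemma 2.2 and (2.11) give
$$\|H\|_r\lessapprox\beta\lambda^{d/r},\qquad\|H\|_{H^{-1}}+\|\partial_tH\|_{H^{-1}}\lessapprox\delta.\tag{3.3}$$

**Step 2. Elliptic estimates.** We have
$$\|J\|_2\lesssim(\|u\|_\infty+\|\nabla\bar u\|_3)\|\nabla w\|_2\lessapprox\lambda^{2/3}\|\nabla w\|_2.$$
Applying (2.1) to (3.2) and absorbing this term, we get
$$\|\nabla w\|_2+\|J\|_2\lessapprox\delta+\|\partial_tw\|_2,\quad\|w\|_{H^2}\lessapprox\frac\delta\lambda+\|\partial_tw\|_2,\quad\|w\|_\infty\lessapprox\beta\lambda^2+\|\partial_tw\|_2.\tag{3.4}$$
Since $\|\nabla w\|_4^2\lesssim\|w\|_\infty\|w\|_{H^2}$, it follows that
$$\|J\|_{H^1}\lessapprox\lambda\|w\|_{H^2}+\|\nabla w\|_2+\lambda^{d/2-1}\|w\|_\infty\lessapprox\delta+\|\partial_tw\|_2.\tag{3.5}$$

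**Step 3. The time derivative.** Differentiate (3.2) in time and test with $w_t=\partial_tw$. With $D=\|\nabla w_t\|_2$, the continuity equation gives
$$
\begin{aligned}
\frac12\frac d{dt}\|\sqrt\rho\,w_t\|_2^2+D^2={}&\int\partial_tH\cdot w_t-\int\rho u\cdot\nabla\bigl((w_t+J)\cdot w_t\bigr)\\
&-\int\rho\bigl(\partial_t\bar u\cdot\nabla w+w\cdot\nabla\partial_t\bar u+w_t\cdot\nabla u\bigr)\cdot w_t.
\end{aligned}
$$
By (2.9) and (3.3)–(3.5), the right side is $\lessapprox\delta D+\lambda(\delta+D)D$. Thus
$$\frac d{dt}\|\sqrt\rho\,w_t\|_2^2+D^2\lessapprox\delta^2.$$
The same inequality holds on the earlier intervals, with a smaller right side. Also $w=0$ near $t_K$, and $T\le1$. Hence $\|w_t\|_{L^\infty L^2}+\|w_t\|_{L^2H^1}\lessapprox\delta$.

Now (3.4) gives $\|w\|_\infty+\|\nabla w\|_2\lessapprox\lambda^2$, which improves the assumed bound. The remaining estimates follow from (3.3)–(3.5), from $\|w\|_{W^{2,r}}\lesssim\|H\|_r+\|\Gamma\|_r$ with $r=d$ and $r=d+\varepsilon$, and from $L^\infty L^2\cap L^2H^1\subset L^3_{t,x}$. They also allow the solution to be continued. ∎

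Combining Propositions 2.1 and 3.1, we obtain
$$\sup_{[t_K,t_k]}\|u-v\|_\infty\lessapprox\lambda^2,\qquad\|\nabla(u-v)\|_{L^2(I_k;L^\infty)}\lessapprox\lambda.\tag{3.6}$$

**Definition 3.1.** The ball $B_k$ is *marked* if $\displaystyle\int_{B_k}|\rho(t_k)-\rho_0|^2\ge\lambda_k^{d+2+1/20}$.

Since $\nabla\rho_0(0)$ is a non-zero multiple of $e_1+e_2$, the ball $B_K$ is marked by (3.1). The next lemma uses the fact that $\rho$ is a rearrangement of $\rho_0$ to turn a mark into a dipole moment, which can be detected from a distance.

**Lemma 3.1.** *Let $k<K$, suppose that $B=B_{k+1}$ is marked, and let $\theta=\rho(t_{k+1})-\rho_0$. There is a function $\vartheta$ supported in the closure of $2B$ such that*
$$\int\vartheta=0,\qquad|\vartheta|\lessapprox\lambda,\qquad\|\theta-\vartheta\|_{L^\infty(3B)}\lessapprox\lambda^2,$$
*and such that $\mu=\int\vartheta(x)(x-o)\,dx$ satisfies $\lambda^{d+2+1/20}\lessapprox|\mu|$.*

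*Proof.* On $4B\setminus B$ the field $v$ vanishes at all times, so $|u|\lessapprox\lambda^2$ there by (3.6). Hence $|\theta|\lessapprox\lambda^2$ on $3B\setminus2B$.

Let $c=c_{k+1}$ and $j\in\{1,2\}$. The map $\Theta_K$ preserves $2B$, and the flux of $(\rho-c)^j$ through $\partial(2B)$ is $\lessapprox\lambda^{j+2+(d-1)}$. Therefore
$$\Bigl|\int_{2B}\theta\Bigr|\lessapprox\lambda^{d+2},\qquad\Bigl|\int_{2B}\bigl(\theta^2+2\theta(\rho_0-c)\bigr)\Bigr|\lessapprox\lambda^{d+3}.$$
On $2B$, let $\vartheta$ be $\theta$ minus its mean, and let $\vartheta=0$ elsewhere. The first three properties follow. Also $\mu=\int_{2B}\theta\,(x-o)\,dx$, so Taylor's formula for $\rho_0$ gives
$$\Bigl|\int_{2B}\theta^2+2\nabla\rho_0(o)\cdot\mu\Bigr|\lessapprox\lambda^{d+3}.$$
As $B$ is marked, this proves the lower bound on $|\mu|$. ∎

In the situation of Lemma 3.1, let $Z$ solve
$$-\Delta Z+\nabla\pi=\vartheta a,\qquad\operatorname{div}Z=0,\qquad Z|_{\partial\Omega}=0.$$

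**Lemma 3.2.** *For every $a\in\mathbb R^d$,*
$$\|Z\|_2+\lambda\|\nabla Z\|_2\lessapprox|a|\lambda^{3+d/2}.\tag{3.7}$$
*Moreover, one can choose $a$ with $|a|\lessapprox h\lambda^{-13/4}$, and hence $|a|\le\lambda^5$, so that*
$$Z=Z_*+o(1)h\ \text{ on }B_k,\qquad|Z_*\cdot e_2|=h,\qquad|Z_*|\le6h,\tag{3.8}$$
*for a constant vector $Z_*$.*

*Proof.* The bound on $\nabla Z$ follows from (2.1) and Lemma 2.2. Let $Y$ solve the Stokes problem with right side $F\in L^2$. Since $\int\vartheta=0$, Poincaré's inequality on $2B$ and Lemma 2.2 give
$$\Bigl|\int Z\cdot F\Bigr|=\Bigl|\int\vartheta a\cdot Y\Bigr|\lessapprox|a|\lambda^{2+d/2}\|\nabla Y\|_{L^2(2B)}\lessapprox|a|\lambda^{3+d/2}\|F\|_2.$$
This proves (3.7).

Let $\mathcal E$ be the fundamental solution of the Stokes system in $\mathbb R^d$, and write $o_k-o=Le_2$, so that $\frac12\lambda^{9/10}\le L\le\lambda^{9/10}$. The field $Z-\mathcal E*(\vartheta a)$ solves the homogeneous Stokes system. Since $\int\vartheta=0$, its boundary values are $\lessapprox|a|\lambda^{d+2}$ in $C^2$, and so the field itself is $\lessapprox|a|\lambda^{d+2}$. Expanding $\mathcal E$ at $Le_2$, we find that on $B_k$
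$$|Z-Z_*|\lessapprox|a|\lambda^{d+3}L^{-d},\qquad Z_*:=-(\mu\cdot\nabla)\mathcal E(Le_2)\,a.$$
A direct computation gives, with $\gamma_2=\frac1{4\pi}$ and $\gamma_3=\frac1{8\pi}$,
$$(\mu\cdot\nabla)\mathcal E(Le_2)=\gamma_dL^{1-d}\bigl(-\mu_2\,\mathrm{Id}+\mu\otimes e_2+e_2\otimes\mu-d\mu_2\,e_2\otimes e_2\bigr).$$
The matrix in parentheses has norm at most $6|\mu|$. Its second row is $\mu-d\mu_2e_2$, which has length at least $|\mu|$.

Take $a$ parallel to this row and normalized by $|Z_*\cdot e_2|=h$. Then $|Z_*|\le6h$, and
$$|a|\le\frac{hL^{d-1}}{\gamma_d|\mu|}\lessapprox h\lambda^{-13/4},\qquad|Z-Z_*|\lessapprox\frac{h\lambda^{d+3}}{L|\mu|}\lessapprox\lambda^{1/20}h\quad\text{on }B_k.\qquad∎$$

We now compare two choices of the parameter on $I_k$, keeping the parameters on the earlier intervals fixed. Unprimed quantities refer to $a_k=0$. Primed quantities, as well as $V$ and $g_1$, refer to the vector $a_k=a$ of Lemma 3.2. The two solutions coincide up to time $s_{-1}$, and Proposition 3.1 applies to both. Write
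$$u'-u=P+z,\qquad P=\bar u'-\bar u=-(1-\iota)AV,\qquad z=w'-w=\dot AZ+R,\tag{3.9}$$
which defines the remainder $R$.

**Proposition 3.2.** *For $0\le j\le m$,*
$$\mathcal R_j:=\|R\|_{L^2(s_{-1},s_j;H^1)}\lessapprox\Lambda^j|a|\lambda^{3+d/2}.$$

*Proof.* **Step 1. The equation for $R$.** Subtract the two equations (3.2). Since $(\bar\rho'-\bar\rho)g_0=0$, we obtain
$$\mathcal Lz-\Delta z+\nabla\pi=(\rho'-\rho)(g_0+g_1-\Gamma)+(\rho-\bar\rho')g_1-\rho'(P\cdot\nabla w+w\cdot\nabla P),$$
where $\mathcal Lz=\rho'\bigl(\partial_tz+u'\cdot\nabla z+z\cdot\nabla(w+\bar u')\bigr)$. Hence, with another pressure,
$$\mathcal LR-\Delta R+\nabla\pi=(\rho'-\rho)(g_0+g_1-\Gamma)+F,\tag{3.10}$$
$$F=\bigl[(\rho-\bar\rho')g_1-\dot A\vartheta a\bigr]-\rho'(P\cdot\nabla w+w\cdot\nabla P)-\mathcal L(\dot AZ).$$
We have $R(s_{-1})=0$ and $\|\nabla(w+\bar u')\|_2=o(1)$. Testing (3.10) with $R$ therefore bounds $\mathcal R_j$ by a constant times the norm of its right side in $L^2(s_{-1},s_j;H^{-1})$.

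**Step 2. The estimate of $F$.** We claim that
$$\|F\|_{L^2(s_{-1},s_m;H^{-1})}\lessapprox|a|\lambda^{3+d/2}.\tag{3.11}$$
On $3B$ we write
$$\rho(t)-\bar\rho'(t)=\theta+(\rho_0-\bar\rho'(t))-\operatorname{div}E,\qquad E=\int_{t_{k+1}}^t(\rho-c_{k+1})u\,ds.$$
There $|E|\lessapprox\lambda^3$ by (3.6). By (2.10), (2.11) and Lemma 3.1, each of
$$\theta V-\vartheta a,\qquad(\rho_0-\bar\rho')V,\qquad(\rho-\bar\rho')V\cdot\nabla V$$
is pointwise $\lessapprox|a|\lambda^2$. Lemma 2.2 now bounds the bracket in $F$.

The terms containing $P$ occur only for $\iota=0$, in which case $\beta=\lambda^2$. They are supported in $3B$ and are $\lessapprox|a|\lambda^3$ in $L^2_tL^\infty_x$, which is enough.

Finally, $\|u'\|_\infty\lessapprox\lambda$ and $\|\nabla(w+\bar u')\|_{L^2L^\infty}\lessapprox1$, so that
$$\|\mathcal L(\dot AZ)\|_{L^2L^2}\lessapprox\|Z\|_2+\lambda\|\nabla Z\|_2.$$
By (3.7), this proves (3.11).

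**Step 3. The difference of the densities.** Let $X(t)$ and $X'(t)$ be the flows of $u$ and $u'$ starting at time $s_{-1}$, and let $\xi=X'-X$. Differentiating $X_{s\to t}(X'(s,y))$ in $s$ gives
$$\xi(t,y)=\int_{s_{-1}}^t\bigl[(\nabla X_{s\to t})(z+P)(s)\bigr](X'(s,y))\,ds.$$
During $I_k$ all particles move by $\lessapprox\lambda$, which is much less than $L$. A trajectory that meets $3B$ therefore stays at distance at least $L/2$ from $B_k$. Along such a trajectory of $u$ we have $|\nabla X_{s\to t}|\le2$, by (3.6).

So for $t\le s_m$ the contribution of $P$ to $\xi$ is at most $C(1-\iota)|a|$. It vanishes at each $y$ for which $X(t,y)$ or $X'(t,y)$ lies in $B_k$.

Call $\zeta$ the contribution of $z$, and let $M=\max_{0\le i\le m}\Lambda^{-i}\mathcal R_i$. Lemma 2.3, (3.7) and the embedding $H^1\subset L^p$ give, for $t\le s_j$,
$$\|\zeta(t)\|_p\le\sum_{i=0}^j\Lambda^{j-i+1}\int_{s_{i-1}}^{s_i}\|z\|_p\,ds\lessapprox\Lambda^j\bigl(|a|\lambda^{2+d/2}+M\bigr).\tag{3.12}$$

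Apply (2.3) with $\rho_*=\rho(s_{-1})$, $c=c_k$ and $\Psi=g_0\cdot\varphi$. On the set $\mathcal S$ we have $|\rho_*-c_k|\lessapprox\lambda$ and $\xi=\zeta$. Also $\|\nabla\Psi\|_{p'}\lessapprox\|\varphi\|_{H^1}$, by Lemma 2.2 and (2.11). Thus
$$\|(\rho'-\rho)g_0\|_{H^{-1}}\lessapprox\lambda\|\zeta\|_p.$$
Next, $\|g_1-\Gamma\|_{L^2(I_k;H^1)}\lessapprox\delta$, by (2.11) and Proposition 3.1. So (2.4) gives
$$\|(\rho'-\rho)(g_1-\Gamma)\|_{L^2(s_{-1},s_j;H^{-1})}\lessapprox\delta\sup_{t\le s_j}\|\zeta\|_p+(1-\iota)\delta|a|.$$
Here $\delta\le\lambda$ and $(1-\iota)\delta\le\lambda^{3+d/2}$. Inserting these bounds, (3.11) and (3.12) into Step 1, we get
$$M\lessapprox|a|\lambda^{3+d/2}+\lambda M.$$
Since $M$ is finite, the last term can be absorbed. ∎

## 4. The proof of Theorem 1.1

The main point is that a mark can be passed from one ball to the next.

**Proposition 4.1.** *Let $k<K$ and suppose that $B_{k+1}$ is marked. Then $B_k$ is marked for at least one of the two choices $a_k=0$ and $a_k=a$.*

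*Proof.* We keep the notation of Proposition 3.2 and follow the particles $y\in\frac13B_k$. By (2.6) and (3.6), they move by at most $CN(m+1)\lambda=o(1)\ell$. Hence $X(t,y)$ and $X'(t,y)$ stay in $\frac23B_k$ for $s_{-1}\le t\le t_k$. There $P=0$, so that
$$\partial_t\xi=u(t,X')-u(t,X)+\dot A\,Z(X')+R(t,X').\tag{4.1}$$

**Step 1. Good particles.** Call $y$ *good* if the following two conditions hold.

- **(a)** For $0\le j\le m$, we have $\int_{s_{-1}}^{s_j}|R(t,X'(t,y))|\,dt\le\lambda^{1/2}(N/2)^jh$.
- **(b)** For $1\le j\le m$, the coordinate $X_2(s_{j-1},y)$ if $j$ is odd, or $X_1(s_{j-1},y)$ if $j$ is even, is at distance at least $2\lambda n^{-2}$ from $\frac\lambda2\mathbb Z$.

Both flows preserve measure. By Proposition 3.2, Lemma 3.2 and (2.5), the mean over $\frac13B_k$ of the integral in (a) is
$$\lessapprox\lambda^{-d/p}\mathcal R_j\lessapprox\Lambda^j|a|\lambda^4\lessapprox\lambda^{3/4}(N/2)^jh.$$
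So (a) fails on a fraction $\lessapprox\lambda^{1/4}$ of $\frac13B_k$. Condition (b) fails on a fraction at most $Cmn^{-2}=o(1)$. Thus at least half of the particles are good.

**Step 2. Separation.** Fix a good $y$. Let $\alpha_j=|\xi_2(s_j,y)|$ for even $j$, and $\alpha_j=|\xi_1(s_j,y)|$ for odd $j$. We show by induction that, for $0\le j\le m$,
$$|\xi(s_j)|\le7\alpha_j,\qquad\tfrac12(N/2)^jh\le\alpha_j\le2(2N)^jh.\tag{4.2}$$

During step $0$ we have $v=0$, $\dot A\ge0$ and $\int\dot A\,dt=1$. By (4.1), (3.6), (3.8) and (a), it follows that $\xi(s_0)=Z_*+o(1)h$. This gives (4.2) for $j=0$.

Assume (4.2) for $j-1$. We treat odd $j$, the even case being symmetric. By (2.5), $|\xi(s_{j-1})|\le14\lambda n^{-3}$. During step $j$ the field $v$ is parallel to $e_1$ on $\frac23B_k$, so $X_2$ and $X_2'$ change by $\lessapprox\lambda^2$. By (b), they remain in a single interval on which $S(\cdot/\lambda)$ is affine. Hence, with a fixed sign,
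$$\bigl|\partial_t\xi\mp N\eta_j\,\xi_2e_1\bigr|\le\|\nabla(u-v)\|_\infty|\xi|+|R(t,X')|.$$
Since $N$ is fixed, Gronwall's inequality, (3.6) and (a) give
$$\xi(s_j)=\xi(s_{j-1})\pm N\xi_2(s_{j-1})e_1+o(1)\alpha_{j-1}.$$
Thus $|\alpha_j-N\alpha_{j-1}|\le8\alpha_{j-1}$, and the component of $\xi(s_j)$ orthogonal to $e_1$ is at most $8\alpha_{j-1}\le16\alpha_j/N$. This proves (4.2).

In particular, $\xi(s_m)$ makes an angle at most $16/N$ with one of $\pm e_1,\pm e_2$, and $\lambda\lessapprox|\xi(s_m)|$ by (2.5).

**Step 3. The mark.** During step $m+1$ the particles move by $\lessapprox\lambda^2$. On $B_k$ we have $\nabla\rho_0=\nabla\rho_0(0)+o(1)$, and $\nabla\rho_0(0)$ is a non-zero multiple of $e_1+e_2$. Therefore, for every good $y$,
$$\lambda\lessapprox\bigl|\rho_0(X'(t_k,y))-\rho_0(X(t_k,y))\bigr|.$$
On the other hand,
$$\rho'(t_k,X'(t_k,y))=\rho(s_{-1},y)=\rho(t_k,X(t_k,y)).$$
It follows that
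$$\lambda\lessapprox|\rho'(t_k)-\rho_0|(X'(t_k,y))+|\rho(t_k)-\rho_0|(X(t_k,y)).$$
Squaring and integrating over the good particles, we obtain
$$\lambda^{d+2}\lessapprox\int_{B_k}|\rho'(t_k)-\rho_0|^2+\int_{B_k}|\rho(t_k)-\rho_0|^2.$$
One of these two integrals is therefore at least $\lambda^{d+2+1/20}$. ∎

*Proof of Theorem 1.1.* **Step 1. The force.** For each $K$, start from (3.1) and apply Proposition 4.1 successively for $k=K-1,\dots,1$. This gives parameters $a_k^K$, a force $f^K$ and a smooth solution $(\rho^K,u^K)$ on $[t_K,T]$ for which $B_1,\dots,B_K$ are all marked. Extend $(\rho^K,u^K,f^K)$ by $(\rho_0\circ\Theta_K,0,0)$ on $[0,t_K]$.

Along a diagonal subsequence, $a^K_k\to a_k$ for every $k$. Let $f$ and $(\bar\rho,\bar u)$ be the force and the reference solution associated with $(a_k)$, extended to $t=0$ by $f=0$ and $(\bar\rho,\bar u)=(\rho_0,0)$.

On each $I_k$ the force depends continuously on its parameter. So (2.12) shows that $f\in C([0,T];L^q)$ and that $f^K\to f$ in this space, for all $q<d$. By (2.6), (2.7) and Proposition 2.1, $(\bar\rho,\bar u)$ is a solution of (1.1) with data $(\rho_0,0)$ which satisfies (1.3).

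**Step 2. The second solution.** The same estimates and Proposition 3.1, summed over $k$, bound $u^K$ uniformly in all the norms in (1.3).

The densities $\rho^K$ are equicontinuous. Indeed, let $K>k$. On $[0,t_k]$ we have $\|\rho^K-\rho_0\|_\infty\le\lambda_k^{1/2}$. For $t\ge t_k$, the function $\rho^K(t)$ is then within $\lambda_k^{1/2}$ of $\rho_0\circ X^K_{t\to t_k}$, which is Lipschitz in $(t,x)$ uniformly in $K$.

Along a further subsequence, $\rho^K\to\rho$ uniformly, $u^K\to u$ in $C([0,T];L^2)$ and weakly in $H^1(0,T;H^1_0)$, and $\dot u^K\rightharpoonup\dot u$ in $L^2(0,T;H^1)$. The limit solves (1.1) with force $f$ and data $(\rho_0,0)$. It satisfies (1.3) by lower semicontinuity. For both solutions, the regularity $u\in H^1(0,T;H^1_0)$ allows us to test the momentum equation with $u$ and the continuity equation with $|u|^2/2$. This gives (1.2).

**Step 3. The solutions differ.** The marks pass to the uniform limit. Thus $\rho(t_k)\neq\rho_0=\bar\rho(t_k)$ for every $k$, and $t_k\to0$. By uniqueness for the linear transport equation [DL], the velocities also differ on every interval $(0,t_k)$. ∎

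## 5. The proofs of Theorem 1.2 and Corollary 1.1

*Proof of Theorem 1.2.* Here constants may depend on the solutions. Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be two solutions. By [DL], both densities keep the bounds of $\rho_0$. Put $z=u_2-u_1$, $\sigma=\rho_2-\rho_1$ and $G=\iota f-\dot u_1$. In either class we have
$$\frac12\frac d{dt}\|\sqrt{\rho_2}\,z\|_2^2+\|\nabla z\|_2^2=\int\sigma G\cdot z-\int\rho_2(z\cdot\nabla u_1)\cdot z.\tag{5.1}$$

**Case 1: $u_i\in W^{2,1}_d$.** We first show that $\nabla\rho_1\in L^\infty_tL^6_x$. Suppose for the moment that $u_1$ is smooth, with flow $X_1$, and put $\Phi(y)=\int_0^T|\nabla u_1|(t,X_1(t,y))\,dt$. Trudinger's inequality and Minkowski's inequality give
$$\|\Phi\|_r\le Cr^{1-1/d}\|u_1\|_{L^1_tW^{2,d}_x}\qquad(r\ge1).$$
Summing the exponential series bounds $\int e^{6\Phi}$. Since $|\nabla\rho_1|\circ X_1\le\|\nabla\rho_0\|_\infty e^\Phi$, this gives the claim, with a bound depending on $u_1$ only through $\|u_1\|_{L^1W^{2,d}}$. The general case follows by smoothing $u_1$ with the Stokes semigroup and using the stability theorem of [DL].

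From $\partial_t\sigma+u_2\cdot\nabla\sigma=-z\cdot\nabla\rho_1$ we now get $\|\sigma(t)\|_3\le C\int_0^t\|\nabla z\|_2$. The right side of (5.1) is at most
$$C\bigl(\|G\|_2\|\sigma\|_3+\|\nabla u_1\|_3\|z\|_2\bigr)\|\nabla z\|_2.$$
Hence $Y=\|\sqrt{\rho_2}\,z\|_2^2+\int_0^t\|\nabla z\|_2^2$ satisfies $\frac{d}{dt}Y\le C(\|G\|_2^2+\|\nabla u_1\|_3^2)Y$. The coefficient is integrable because $u_1\in W^{2,1}_2$. So $Y=0$, and then $\sigma=0$.

**Case 2: $\iota=0$, $u_i\in\mathcal X_\omega$, and $\omega$ is Osgood.** The flows $X_i$ are unique and measure preserving, and $\rho_i\circ X_i=\rho_0$. Let $D(t)=\sup_{s\le t}\|X_2(s)-X_1(s)\|_3$. By (2.4) and $u_1\in L^\infty_tH^1_x$, the right side of (5.1) is at most
$$\tfrac12\|\nabla z\|_2^2+C\|\dot u_1\|_{H^1}^2D^2+C\|z\|_2^2.$$
Hence $\int_0^t\|\nabla z\|_2^2\le CD(t)^2$. By concavity, $\omega(r)\le\omega(D)(1+r/D)$ for $D>0$. The equations of the flows therefore give
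$$D(t)\le C\int_0^t[u_1]_\omega\,\omega(D)\,ds+C\sqrt t\,D(t).$$
For small $t$ the last term is absorbed, and Osgood's lemma gives $D=0$. The length of this time interval is uniform, so the argument can be repeated up to time $T$. ∎

*Proof of Corollary 1.1.* Apply Theorem 1.1 with $\omega(r)=\sqrt r$. If $d=2$, then $L^q\subset H^{-s}$ for $q<2$ close to $2$. If $d=3$, take $q=2$ in (1.3). In both cases $f$ is continuous in time and $f(0)=0$. Since the solutions differ on every interval $(0,t)$, we may decrease $T$ to make the norm of $f$ as small as we wish. ∎
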